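\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\BB}{\mathbb B}
\newcommand{\jp}{\langle p\rangle}
\newcommand{\jq}{\langle q\rangle}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\sa}{\mathsf a}
\newcommand{\se}{\mathsf e}
\newcommand{\sk}{\mathsf k}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\fr}{\mathfrak r}
\newcommand{\eps}{\varepsilon}
\newcommand{\ddt}{\frac{d}{dt}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\dv}{\operatorname{div}}

\title[Classical limit of the relativistic Vlasov--Maxwell--Landau system]{A short proof of the classical limit of the relativistic Vlasov--Maxwell--Landau system}
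\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
As the light speed $c$ tends to infinity, the relativistic Vlasov--Maxwell--Landau system becomes Newtonian and electrostatic. Cao, He, Lei and Xiao studied this limit near equilibrium in a periodic box by expanding the solution in powers of $1/c$. We give a short, self-contained proof, without expansion, of global well-posedness uniformly in $c$ and of convergence at the sharp rate $1/c$ uniformly in time. The main tool is an explicit corrector for the fast electromagnetic wave. Three features of the earlier statements cannot hold as printed. We correct them, and we show by examples that each correction is necessary.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The particles of a hot dilute plasma interact through the electromagnetic field that they create and through grazing Coulomb collisions. The relativistic Vlasov--Maxwell--Landau (RVML) system describes both effects. When the particles are slow compared with light, one expects Newtonian motion and an instantaneous Coulomb force, that is, the Vlasov--Poisson--Landau (VPL) system. Cao, He, Lei and Xiao \cite{CHLX} studied this limit near equilibrium on the torus. Their two main theorems concern global well-posedness uniformly in the light speed $c$, and convergence at the rate $1/c$ for all times.

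The obstacle is radiation. In general the initial current emits a transverse wave of amplitude $1/c$, and collisions damp it only on the time scale $c^2$. The force term grows with the momentum, so the collisional dissipation does not absorb it. Gr\"onwall's inequality does not help either, because the time integral of the amplitude can be of order $c$.

This paper proves both theorems directly, in three steps.
\begin{itemize}
\item In velocity variables the relativistic kernel is comparable to the classical one. This gives coercivity for all $1\le c\le\infty$ by a short computation.
\item One integration by parts in time shows that the wave stays of size $1/c$.
\item One explicit function $\chi$, obtained by dividing the wave by its phase, removes the wave both from the weighted energy estimate and from the comparison with the limit.
\end{itemize}
The statements in \cite{CHLX} are false as printed in three respects. Remark \ref{rem:corr} lists the changes that we make, and the appendix proves that they are forced.

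\subsection{Related works}

\subsubsection{Non-relativistic equations}
Our framework is Guo's energy method for the Landau equation \cite{G02}. From his work on the VPL system \cite{G12} we take weights that decrease with the number of derivatives, and the idea of the factor $e^{\pm\phi}$, of which our factor $e^{\mp\chi}$ is a transverse analogue. Time-dependent exponential weights were used by Duan, Yang and Zhao \cite{DYZ} and, with the Maxwell field, by Duan \cite{Du}. Our decay arguments adapt those of Strain and Guo \cite{SG06,SG08}. Our interaction functionals are of Kawashima's type, as in Duan and Strain \cite{DS}. Coercivity is reduced to Maxwellian molecules as in Mouhot \cite{Mo}, and that case is treated by a moment computation in the spirit of Desvillettes and Villani \cite{DV}.

\subsubsection{Relativistic equations}
The kernel is due to Beliaev and Budker \cite{BB}. Lemou \cite{Le} analysed its linearization, and Strain and Guo \cite{SG04} solved the RVML system near equilibrium for fixed $c$. Formula \eqref{eq:vel} below is classical; an equivalent decomposition is used by Strain and Taskovi\'c \cite{ST}. Division by $c-v\cdot\omega$ goes back to Glassey and Strauss \cite{GS}; see also \cite{BGP}.

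\subsubsection{The classical limit}
Without collisions, see Schaeffer \cite{Sc} for finite times and Han-Kwan, Nguyen and Rousset \cite{HNR} for long times. Smith \cite{Sm} obtains a uniform-in-time limit for a linearized collisionless model, also by integrating the wave by parts along free transport. The relativistic Boltzmann equation on the torus is treated in \cite{COWX}. The expansion in $1/c$ was used for the Vlasov--Maxwell--Boltzmann system by Jiang, Lei and Zhao \cite{JLZ}. For the RVML system we know of no proof other than \cite{CHLX}, and we use none of its lemmas.

\subsection{The RVML and VPL systems}
As in \cite{CHLX}, all physical constants except $c$ equal one. For $1\le c\le\infty$ and $p\in\R^3$ put
\[
\gamma=\sqrt{1+|p|^2/c^2},\qquad v=\frac p\gamma,\qquad \se=\frac{|p|^2}{1+\gamma},\qquad \mu=\frac{e^{-\se}}{\int e^{-\se}dp}.
\]
Thus $p^0=c\gamma$, $\se=cp^0-c^2$ and $\nabla\se=v$. We display the superscript $c$ only when comparing light speeds. A prime denotes evaluation at $q$ instead of $p$. The collision operator is
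\[
\mathcal C(G,H)=\nabla_p\cdot\int\Phi(p,q)\,\big(G'\,\nabla H-H\,(\nabla G)'\big)\,dq,
\]
where, with $\tau=\gamma\gamma'-p\cdot q/c^2$,
\begin{equation}\label{eq:Phi}
\Phi=\frac{\tau^2}{\gamma\gamma'}\,\frac{c^2(\tau^2-1)\mathrm{Id}-p\otimes p-q\otimes q+\tau(p\otimes q+q\otimes p)}{(c^2(\tau^2-1))^{3/2}}.
\end{equation}
For $c=\infty$, $\Phi$ is $|p-q|^{-1}$ times the orthogonal projection onto $(p-q)^\perp$. The RVML system on $\mathbb T^3=[-\pi,\pi]^3$ is
\begin{equation}\label{eq:RVML}
\begin{gathered}
\partial_tF_\pm+v\cdot\nabla_xF_\pm\pm K\cdot\nabla_pF_\pm=\mathcal C(F_++F_-,F_\pm),\qquad K=E+\frac vc\times B,\\
\partial_tE-c\nabla\times B=-j,\qquad\partial_tB+c\nabla\times E=0,\qquad\nabla\cdot E=\rho,\qquad\nabla\cdot B=0,
\end{gathered}
\end{equation}
with $\rho=\int(F_+-F_-)dp$ and $j=\int v(F_+-F_-)dp$. The mean $\bar B$ of $B$ is constant in time.

For a vector field write $V=V_L+V_T$, where $V_L$ is the curl-free part, \emph{including the mean}. The limit system consists of the first line of \eqref{eq:RVML} with $c=\infty$ and $K=E$, together with
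\begin{equation}\label{eq:VPL}
\nabla\times E=0,\qquad\nabla\cdot E=\rho,\qquad\partial_tE=-j_L .
\end{equation}
We call it the VPL system. Here $E=-\nabla\phi+\bar E(t)$ with $-\Delta\phi=\rho$, and the last equation only determines the mean $\bar E$.

\subsection{Reformulation}
Write $F_\pm=\mu+\sqrt\mu f_\pm$ and $f=(f_+,f_-)$. We identify a scalar $\varphi$ with the pair $(\varphi,\varphi)$, and set
\[
\zeta=\operatorname{diag}(1,-1),\qquad D^\pm=\nabla_p\pm v/2,\qquad\mathcal T=\partial_t+v\cdot\nabla_x .
\]
The collision terms are
\begin{gather*}
\Gamma(f,g)_\pm=\mu^{-1/2}\mathcal C\big(\sqrt\mu(f_++f_-),\sqrt\mu g_\pm\big),\\
L=L_1+L_2,\qquad L_1f=-\Gamma(\sqrt\mu,f),\qquad L_2f=-\Gamma(f,\sqrt\mu).
\end{gather*}
We collect the transverse fields into one complex field,
\[
Z=E_T+iB^\sharp,\qquad B^\sharp=|\nabla|^{-1}\nabla\times B,\qquad\|Z\|_{H^m}^2=\|E_T\|_{H^m}^2+\|B-\bar B\|_{H^m}^2 .
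\]
Then \eqref{eq:RVML} becomes
\begin{gather}
\mathcal Tf+\zeta K\cdot D^-f+Lf=\zeta E\cdot v\sqrt\mu+\Gamma(f,f),\label{eq:f}\\
\partial_tE_L=-j_L,\qquad\nabla\cdot E_L=\rho,\label{eq:EL}\\
\partial_tZ+ic|\nabla|Z=-j_T.\label{eq:Z}
\end{gather}
The VPL system is \eqref{eq:f}--\eqref{eq:EL} with $c=\infty$ and $Z=0$. As in \cite{CHLX}, we impose the conserved conditions
\begin{equation}\label{eq:cons}
\begin{gathered}
\iint\sqrt\mu f_\pm=0,\qquad\iint p\sqrt\mu(f_++f_-)+\frac1c\int E\times B=0,\\
\iint\se\sqrt\mu(f_++f_-)+\frac12\big(\|E_L\|^2+\|Z\|^2\big)=0 .
\end{gathered}
\end{equation}
Let $P$ be the $L^2_p$-orthogonal projection onto the span of $(\sqrt\mu,0)$, $(0,\sqrt\mu)$, $p_i\sqrt\mu$ and $\se\sqrt\mu$. Let $P^\perp=\mathrm{Id}-P$.

\subsection{Notations}
Fix $\ell\ge5$, $0<\vartheta\le1$ and $b_0\ge0$. The constants $C,\lambda>0$, and those implicit in $\lesssim$ and $\approx$, depend only on these three numbers and may change from line to line. A constant $C_c$ may also depend on $c$. We write $(\cdot,\cdot)$ and $|\cdot|_2$ for $L^2_p$, and $\|\cdot\|$ for $L^2_{x,p}$ or $L^2_x$. The symbols $\partial^\alpha$, $H^m$ and $\hat f$ refer to $x$ only. For a matrix $M$ put $M[\xi]=\xi\cdot M\xi$. Finally,
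\[
\jp=\sqrt{1+|p|^2},\qquad\nu=e^{-\jp},\qquad\BB=\{|p|\le7\}.
\]
Note that $\jv\approx\min(\jp,c)\approx c\jp/p^0$.

\subsection{Function spaces}
Define
\[
\sa[\xi]=\jv^{-3}\big(|\xi|^2+|v\times\xi|^2\big),\qquad|f|_\sigma^2=\sum_\pm\int\big(\jv^{-1}f_\pm^2+\sa[\nabla_pf_\pm]\big)dp .
\]
This is equivalent to the dissipation norm of \cite{CHLX}. We have $\jv^{-3}|\xi|^2\le\sa[\xi]\le\jv^{-1}|\xi|^2$ and $\sa[v]\le\jv^{-1}$. Let $|\cdot|_*$ be the dual norm. The norms $\|\cdot\|_\sigma$, $\|\cdot\|_*$ and $H^m_\sigma$, $H^m_*$ are the corresponding $L^2_x$ and $H^m_x$ norms. For $0\le\theta\le1$ put
\[
w_{\theta,n}=\jp^{\frac52(\ell-n)}e^{\theta\jp},\qquad\|f\|_\theta^2=\sum_{|\alpha|\le5}\|w_{\theta,|\alpha|}\partial^\alpha f\|^2,
\]
and define $\|f\|_{\sigma,\theta}$ and $\|f\|_{*,\theta}$ in the same way. We also set
\begin{gather*}
\vartheta_t=\frac\vartheta2\Big(1+\frac1{\ln(e+t)}\Big),\qquad Y(t)=\frac1{(1+t)\ln^2(e+t)},\\
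\cE_m=\|f\|_{H^m}^2+\|E_L\|_{H^m}^2+\|Z\|_{H^m}^2,\qquad
\cD_m=\|f\|_{H^m_\sigma}^2+\|E_L\|_{H^m}^2+c^{-2}\|Z\|_{H^{m-1}}^2 .
\end{gather*}

\subsection{Main results}
We call RVML data \emph{admissible} if $F_0\ge0$, the two divergence constraints and \eqref{eq:cons} hold, $|\bar B|\le b_0$, and
\[
\eps^2:=\|f_0\|_\vartheta^2+\|E_L(0)\|_{H^5}^2+c^2\|Z(0)\|_{H^5}^2\le\eps_0^2 .
\]

\begin{theorem}[Global existence]\label{thm:1}
There are $c_0,\eps_0>0$, depending only on $\ell,\vartheta,b_0$, such that for $c_0\le c<\infty$ all admissible data generate a unique global solution of \eqref{eq:RVML}. It satisfies $F\ge0$, \eqref{eq:cons}, and
\begin{multline}\label{eq:main}
\sup_{t\ge0}\big(\|f\|_{\vartheta_t}^2+\|E_L\|_{H^5}^2+c^2\|Z\|_{H^5}^2\big)\\
+\int_0^\infty\big(\|f\|_{\sigma,\vartheta_t}^2+Y\|\jp^{1/2}f\|_{\vartheta_t}^2+\|E_L\|_{H^5}^2+\|Z\|_{H^4}^2\big)dt\lesssim\eps^2 .
\end{multline}
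Moreover,
\begin{equation}\label{eq:decay}
\cE_5(t)\lesssim\eps^2\big(e^{-\lambda\sqrt t}+c^{-2}\big),\qquad
\cE_2(t)\lesssim\eps^2\big(e^{-\lambda\sqrt t}+c^{-2}(1+t/c^2)^{-3}\big).
\end{equation}
\end{theorem}

For $A\ge1$, let $\mathcal U_A$ be the set of pairs $(f,E)\in C([0,\infty);L^2)$ such that $\nabla\times E=0$ and, in the norms of $c=\infty$,
\[
\sup_t\big(\|f\|_{H^2}+\|E\|_{H^2}\big)\le\delta_0,\qquad\int_0^\infty\|\jp^2f\|_{H^2_\sigma}^2dt\le A .
\]
Here $\delta_0$ is a small absolute constant, fixed in Lemma \ref{lem:stab}, and we take $\eps_0\ll\delta_0$.

\begin{theorem}[Classical limit]\label{thm:2}
\emph{(a)} Let $(f^c,E^c,B^c)$ be as in Theorem \ref{thm:1}, and let $(f^\infty,E^\infty)\in\mathcal U_A$ solve the VPL system and satisfy \eqref{eq:cons}. Then for all $t\ge0$,
\begin{equation}\label{eq:limit}
\|F^c-F^\infty\|+\|E^c-E^\infty\|+\|B^c-\bar B\|\le C_A\Big(\|f_0^c-f_0^\infty\|+\|E^c_0-E_0^\infty\|+\frac1c\Big).
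\end{equation}

\emph{(b)} If admissible data $(f_0^c,E_0^c)$ converge in $L^2$ as $c\to\infty$, then their limit generates exactly one such VPL solution. It satisfies $F^\infty\ge0$, and also \eqref{eq:main}--\eqref{eq:decay} with $c=\infty$, $Z=0$ and $\eps_0$ in place of $\eps$.
\end{theorem}

In particular, the left side of \eqref{eq:limit} is $O(1/c)$ for all times if the initial differences on the right are $O(1/c)$.

\begin{remark}[Comparison with \cite{CHLX}]
The data in \cite[Theorem 1.1]{CHLX} are sums $\sum_{i\le3}c^{-i}(f^i_0,E^i_0,B^i_0)$, with $E^i_0$ curl-free and $B^i_0$ constant for $i\le2$. They are admissible, with $\ell=\ell_3\ge8$ and $\vartheta\le1/32$, and they satisfy the stronger condition $\|Z(0)\|_{H^5}\lesssim c^{-3}$. Since $\vartheta_t\ge\vartheta/\ln(e+t)$, with equality at $t=0$, our weight dominates theirs. We also need no growing factor of time at the top order, and $e^{-\lambda\sqrt t}$ improves their $e^{-\lambda t^{1/3}}$.

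The limit system printed in \cite{CHLX} contains both $\partial_tE=-j$ and $\nabla\times E=0$, so its solutions satisfy \eqref{eq:VPL}. The bounds assumed for them in \cite[Theorem 1.2]{CHLX} give smallness in $H^2$ and $\jp^{l-2}f\in L^2_tH^2_\sigma$ with $l\ge16$, so they lie in some $\mathcal U_A$. Their limiting magnetic field $\bar B^0$ differs from $\bar B$ by $O(1/c)$.
\end{remark}

\begin{remark}[Three necessary corrections]\label{rem:corr}
Each item below is justified by the corresponding part of Proposition \ref{prop:ex}.

(i) In \cite{CHLX}, each of the first three coefficients of the expansion must satisfy $\partial_tE=-j$ and $\nabla\times E=0$. This forces $\nabla\times j=0$, which fails for general data. The assertions about the individual coefficients therefore cannot be kept, and we estimate the solution itself. Summed up, those assertions would give $\|Z\|\lesssim c^{-3}$, and $c^{-6}$ in place of $c^{-2}$ in \eqref{eq:decay}. The powers in \eqref{eq:main} and \eqref{eq:decay} are sharp, and so is the rate in \eqref{eq:limit}.

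(ii) The VPL solution quoted in \cite{CHLX} from \cite{G12} has $E=-\nabla\phi$. It satisfies \eqref{eq:VPL} exactly when $\int j\,dx\equiv0$, and then Theorem \ref{thm:2} applies to it. Otherwise it need not be the limit, so the mean field must be kept.

(iii) The hypothesis printed in \cite[Theorem 1.2]{CHLX} is $\|F_0^c-F_0^\infty\|\lesssim1/c$, while the proof there uses $\|f_0^c-f_0^\infty\|\lesssim1/c$. We use the latter, because the rate $1/c$ is false under the former. The former still implies $f_0^c\to f_0^\infty$ in $L^2$, since the weight in $\|f^c_0\|_\vartheta$ controls the tails. So \eqref{eq:limit} still gives convergence uniformly in time.
\end{remark}

\section{Basic estimates}

\subsection{Estimates of the relativistic Maxwellian}
Directly from the definitions,
\[
\tfrac13\min(|p|^2,c|p|)\le\se\le\tfrac12|p|^2,\qquad|v-p|+\big|\se-\tfrac12|p|^2\big|\lesssim c^{-2}\jp^4 .
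\]
Hence $\mu\approx1$ on $\BB$, the normalizing integrals for $c$ and $\infty$ differ by $O(c^{-2})$, and
\begin{equation}\label{eq:mu}
|\sqrt{\mu^c}-\sqrt{\mu^\infty}|+|\nabla(\sqrt{\mu^c}-\sqrt{\mu^\infty})|\lesssim c^{-2}\jp^5\sqrt{\mu^c}.
\end{equation}
Lemmas \ref{lem:ker} and \ref{lem:coer} hold for all $c\in[1,\infty]$. Everywhere else $c\ge c_0\ge60$, so that $\sqrt\mu\lesssim e^{-10\jp}$.

\subsection{Estimates of the collision kernel}
Let $u=v-v'$ and $\sigma=\int\Phi\mu'dq$.

\begin{lemma}\label{lem:ker}
With $\sk(p,q)=\jq^{11}(1+|p-q|^{-1})$,
\begin{gather}
\frac1{4\gamma'^6}\frac{|u\times\xi|^2}{|u|^3}\le\Phi[\xi]\le4\gamma'^3\frac{|u\times\xi|^2}{|u|^3},\label{eq:comp}\\
\Phi[\xi]\lesssim\sk(p,q)\,\sa[\xi],\qquad\int_\BB\Phi[\xi]\,dq\gtrsim\sa[\xi],\qquad\sigma[\xi]\approx\sa[\xi],\label{eq:ker}\\
|\Phi^c-\Phi^\infty|\lesssim c^{-2}(\jp+\jq)^8|p-q|^{-1}.\label{eq:kerdiff}
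\end{gather}
In particular $\Phi\ge0$ and $\Phi v=\Phi v'$.
\end{lemma}

\begin{proof}
We have $\tau=\gamma\gamma'(1-v\cdot v'/c^2)$ and $\gamma^{-2}=1-|v|^2/c^2$, so
\[
c^2(\tau^2-1)=(\gamma\gamma')^2\big(|u|^2-c^{-2}|v\times v'|^2\big).
\]
The numerator in \eqref{eq:Phi}, evaluated on $\xi$ and divided by $(\gamma\gamma')^2$, is therefore
\[
|u\times\xi|^2-c^{-2}\big(|v\times v'|^2|\xi|^2-|(v\cdot\xi)v'-(v'\cdot\xi)v|^2\big).
\]
Since $(v\cdot\xi)v'-(v'\cdot\xi)v=(v\times v')\times\xi$ and $v\times v'=u\times v'$, we obtain
\begin{equation}\label{eq:vel}
\Phi[\xi]=\Big(1-\frac{v\cdot v'}{c^2}\Big)^2\,\frac{|u\times\xi|^2-c^{-2}(v'\cdot(u\times\xi))^2}{\big(|u|^2-c^{-2}|u\times v'|^2\big)^{3/2}} .
\end{equation}
This gives \eqref{eq:comp}, because $1-|v'|^2/c^2=\gamma'^{-2}$ and $\frac12\gamma'^{-2}\le1-v\cdot v'/c^2\le2$.

The matrix $\nabla_pv=\gamma^{-1}(\mathrm{Id}-v\otimes v/c^2)$ is at least $\gamma^{-3}\mathrm{Id}$, so
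\begin{equation}\label{eq:ulow}
|u|\ge\max(\gamma,\gamma')^{-3}|p-q|.
\end{equation}
If $|p|\le2\jq$, then \eqref{eq:comp}, \eqref{eq:ulow} and $|\xi|^2\lesssim\jq^3\sa[\xi]$ give the first bound in \eqref{eq:ker}. If $|p|\ge2\jq$, the identity $|v|^{-2}=|p|^{-2}+c^{-2}$ gives $1-|v'|^2/|v|^2\ge\frac34\gamma'^{-2}$. Hence $|u|\gtrsim\jv\jq^{-2}$, and we conclude from $|u\times\xi|^2\lesssim\jq^2\jv^3\sa[\xi]$.

For $q\in\BB$ we have $|u|\lesssim\jv$. Since $v'$ is odd in $q$,
\[
\int_\BB|u\times\xi|^2dq=|\BB||v\times\xi|^2+\int_\BB|v'\times\xi|^2dq\gtrsim\jv^3\sa[\xi].
\]
This proves the second bound in \eqref{eq:ker}, and the third follows from the first two.

Finally let $\varrho=\jp+\jq$. If $\varrho/c$ is small, then $|u-(p-q)|\lesssim\varrho^2c^{-2}|p-q|$, and \eqref{eq:vel} gives $|\Phi^c-\Phi^\infty|\lesssim\varrho^2c^{-2}|p-q|^{-1}$. Otherwise $\varrho^2c^{-2}\gtrsim1$, and both kernels are $O(\varrho^6|p-q|^{-1})$ by \eqref{eq:comp} and \eqref{eq:ulow}.
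\end{proof}

\subsection{Estimates of the collision operators}
Put $s=f_++f_-$ and $X_\pm=\nabla(f_\pm/\sqrt\mu)=D^+f_\pm/\sqrt\mu$. Integration by parts and $\Phi v=\Phi v'$ give
\begin{align}
(\Gamma(f,g),\psi)&=-\sum_\pm\iint\sqrt{\mu'}\,D^+\psi_\pm\cdot\Phi\big(s'\nabla g_\pm-g_\pm(\nabla s)'\big),\label{eq:weak}\\
(L_1f,\psi)&=2\sum_\pm\int D^+f_\pm\cdot\sigma D^+\psi_\pm,\qquad
(Lf,f)=\frac12\sum_{a,b=\pm}\iint\mu\mu'\,\Phi[X_a-X_b'].\label{eq:dir}
\end{align}
In particular $L$ is symmetric and $LP=0$.

\begin{lemma}\label{lem:coer}
Uniformly in $c\in[1,\infty]$,
\begin{equation}\label{eq:coer}
|f|_\sigma^2\lesssim(L_1f,f)+\int_\BB|f|^2,\qquad|P^\perp f|_\sigma^2\lesssim(Lf,f).
\end{equation}
\end{lemma}

\begin{proof}
Let $y=\jv^{-3}v$. Then $2\int f\,y\cdot D^+f=\int(y\cdot v-\dv y)f^2$ and $\dv y\le3\gamma^{-1}\jv^{-3}$. Outside $\BB$ we have $\gamma|v|^2\ge|p|^2/\jp\ge6$, so $y\cdot v-\dv y\gtrsim\jv^{-1}$ there. By Cauchy--Schwarz,
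\[
\int\jv^{-1}f^2\lesssim\int\sa[D^+f]+\int_\BB f^2 .
\]
Since $\sa[\nabla f]\lesssim\sa[D^+f]+\jv^{-1}f^2$, the first inequality follows.

For the second, let $\mathbb E$ be the average over $\{\pm\}\times\BB$. Then $\mathbb Ev=0$ and $\mathbb E\,v\otimes v=s_0\mathrm{Id}$ with $s_0\approx1$. Subtracting an element of the range of $P$ from $f$, we may assume that
\[
\mathbb EX=0,\qquad\mathbb E\,v\cdot X=0,\qquad\int_\BB f_\pm/\sqrt\mu=0 .
\]
Put $M_{ij}=\mathbb E\,v_iX_j$, and use $(u\times X)\cdot(u\times X')=|u|^2X\cdot X'-(u\cdot X)(u\cdot X')$. Expanding the square gives
\[
\mathbb E\mathbb E'\,|u\times(X-X')|^2=2\,\mathbb E|v\times X|^2+4s_0\,\mathbb E|X|^2+4|M|^2-2\operatorname{tr}(M^2)\ge4s_0\,\mathbb E|X|^2 .
\]
By \eqref{eq:comp} and \eqref{eq:dir}, the left side is $\lesssim(Lf,f)$. With Poincar\'e's inequality on $\BB$, we get $\int_\BB(|X|^2+|f|^2)\lesssim(Lf,f)$.

Next use \eqref{eq:ker} and $\Phi[X]\le2\Phi[X-X']+2\Phi[X']$:
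\[
(L_1f,f)\lesssim\sum_\pm\iint_{q\in\BB}\mu\,\Phi[X_\pm]\lesssim(Lf,f)+\int_\BB|X|^2\lesssim(Lf,f).
\]
The first inequality now gives $|f|_\sigma^2\lesssim(Lf,f)$, and $|P^\perp f|_\sigma\lesssim|f|_\sigma$.
\end{proof}

A \emph{weight} is a function $W>0$, which may depend on the species, with $|\nabla_p\log W|\lesssim1$ and $W\lesssim e^{4\jp}$. For any weight, $|Wg|_\sigma^2\approx\int W^2(\jv^{-1}g^2+\sa[\nabla g])$.

\begin{lemma}\label{lem:bil}
For every weight $W$,
\begin{gather}
|W\Gamma(f,g)|_*\lesssim|\nu f|_2|Wg|_\sigma+|\nu f|_\sigma|Wg|_2,\label{eq:bil}\\
|WL_1f|_*\lesssim|Wf|_\sigma,\qquad|WL_2f|_*\lesssim|\nu f|_\sigma,\qquad
|WK\cdot D^-g|_*\lesssim(|E|+|B|)\,|\jp^2Wg|_\sigma.\label{eq:lin}
\end{gather}
If $W=W(p)$ and $2\le m\le5$, then \eqref{eq:bil} and \eqref{eq:lin} remain true with the $H^m_x$ norm of every factor. Moreover,
\begin{gather}
\|\Gamma(f,g)\|_{*,\theta}\lesssim\|f\|_{H^5}\|g\|_{\sigma,\theta}+\|f\|_{H^5_\sigma}\|g\|_\theta,\label{eq:bilw}\\
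\sum_{|\alpha|\le5}\|w_{\theta,|\alpha|}[\partial^\alpha,K]\cdot D^-g\|_*\lesssim\|(E,B-\bar B)\|_{H^5}\|g\|_{\sigma,\theta}.\label{eq:comm}
\end{gather}
\end{lemma}

\begin{proof}
Test \eqref{eq:weak} with $W\psi$, and use $|\xi\cdot\Phi\eta|\lesssim\sk\,\sa[\xi]^{1/2}\sa[\eta]^{1/2}$. We have $\int\sa[W^{-1}D^+(W\psi)]\lesssim|\psi|_\sigma^2$. By Cauchy--Schwarz in $q$, uniformly in $p$,
\[
\int\sk\sqrt{\mu'}\,|s'|\,dq\lesssim|\nu f|_2,\qquad\int\sk\sqrt{\mu'}\,|(\nabla s)'|\,dq\lesssim|\nu f|_\sigma .
\]
This proves \eqref{eq:bil}. Taking one argument equal to $\sqrt\mu$ gives the bounds for $L_1$ and $L_2$. The bound for $K$ follows from $|S|_*\le|\jv^{1/2}S|_2$ and $|v|\le c$.

The $H^m$ versions follow from the usual product rule in $H^m(\mathbb T^3)$. For \eqref{eq:bilw} and \eqref{eq:comm}, consider a Leibniz term in which $\partial^\beta$ falls on the first factor. Put that factor in $L^\infty_x$ if $|\beta|\le3$, and put the second factor in $L^\infty_x$ otherwise. After the embedding $H^2\subset L^\infty$, at most $|\alpha|$ derivatives fall on $g$, and at most $|\alpha|-1$ if $\beta\ne0$. It remains to note that $\jp^2w_{\theta,n}\le w_{\theta,n-1}$.
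\end{proof}

\begin{lemma}\label{lem:wcoer}
\emph{(a)} Let $W=w_{\theta,n}e^{\varphi}$ with $|\varphi|+|\nabla_p\varphi|$ small. If $c_0$ is large, then
\[
(Lg,W^2g)\ge\lambda|Wg|_\sigma^2-C|g|_\sigma^2 .
\]
\emph{(b)} Let $W=e^{-\beta\jp}$ with $0\le\beta\le\frac12$. Then
\[
(Lg,W^2g)\ge\lambda|P^\perp(Wg)|_\sigma^2-C\beta|Wg|_\sigma^2 .
\]
\end{lemma}

\begin{proof}
Put $G=Wg$. By \eqref{eq:dir},
\[
(L_1g,W^2g)=(L_1G,G)-2\sum_\pm\int\sigma[\nabla\log W]\,G_\pm^2 .
\]
(a) Since $w_{\theta,n}$ is radial, $\sigma[\nabla\log W]\lesssim\jv^{-3}+|\nabla\varphi|^2\jv^{-1}$. For large $c$ this is a small multiple of $\jv^{-1}$ outside a fixed ball, and inside that ball $|G|\lesssim|g|$. Now use the first part of \eqref{eq:coer} and $|(L_2g,W^2g)|\lesssim|g|_\sigma|G|_\sigma$.

(b) The last integral is $O(\beta^2|G|_\sigma^2)$. By \eqref{eq:lin} with the weight $1/\nu$, we have $|(L_2f,\psi)|\lesssim|\nu f|_\sigma|\nu\psi|_\sigma$. Also
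\begin{equation}\label{eq:close}
|\nu(W^{\pm1}-1)G|_\sigma\lesssim\beta|G|_\sigma .
\end{equation}
Hence $(Lg,W^2g)=(LG,G)+O(\beta|G|_\sigma^2)$, and \eqref{eq:coer} applies.
\end{proof}

\subsection{Difference estimates of the collision operators}

\begin{lemma}\label{lem:diff}
There is an absolute constant $n$ such that, in the norms of $c=\infty$,
\begin{gather*}
|(\Gamma^c-\Gamma^\infty)(f,g)|_*\lesssim c^{-2}\big(|f|_2|\jp^ng|_\sigma+|f|_\sigma|\jp^ng|_2\big),\\
|(L^c-L^\infty)g|_*\lesssim c^{-2}|\jp^{n+1}g|_\sigma .
\end{gather*}
\end{lemma}

\begin{proof}
In \eqref{eq:weak} only $v$ and $\sqrt{\mu'}\Phi$ depend on $c$. They differ from their limits by $O(c^{-2}\jp^4)$ and $O(c^{-2}\jp^8e^{-5\jq}|p-q|^{-1})$, by \eqref{eq:mu} and \eqref{eq:kerdiff}. Apply Cauchy--Schwarz as in Lemma \ref{lem:bil}, and put all powers of $\jp$ on $g$. The second estimate follows from the first, \eqref{eq:mu} and \eqref{eq:bil}.
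\end{proof}

\section{Global existence of the RVML system}

\subsection{The local-in-time existence}
We use Lions' theorem \cite[Chapter 3]{LM}. Let $V\subset H\subset V'$ be Hilbert spaces, and let $\mathcal A:V\to V'$ be bounded with $\RE\langle\mathcal Au,u\rangle\ge\lambda\|u\|_V^2-C\|u\|_H^2$. Then the equation $\dot u+\mathcal Au=S\in L^2_tV'$, with $u(0)\in H$, has a unique solution in $C_tH\cap L^2_tV$, and the energy identity holds.

For fixed $c<\infty$, the velocity $v$ is bounded and $|\cdot|_\sigma$ is equivalent to the $H^1_p$ norm. The energy identities of this section are justified by this fact and by mollification in $x$.

\begin{proposition}\label{prop:loc}
There is $\delta_1>0$, and for each $c\in[c_0,\infty)$ a time $T_c>0$, with the following property. Suppose that the data satisfy the divergence constraints, $|\bar B|\le b_0$, $\cE_5(0)\le\delta_1^2$ and $\|f_0\|_\vartheta<\infty$. Then there is a unique solution on $[0,T_c]$ such that $f$ is continuous for $\|\cdot\|_\vartheta$, $\|f\|_{\sigma,\vartheta}\in L^2_t$ and $(E,B)\in C_tH^5$. It preserves \eqref{eq:cons} and the inequality $F\ge0$.
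\end{proposition}

\begin{proof}
Choose $\eta>0$ small, with $\eta\|f_0\|_\vartheta\le\delta_1$. For $U=(f,E,B-\bar B)$ and $T\le1$ put
\begin{gather*}
[U]^2=\sup_{t\le T}\big(\cE_5+\eta^2\|f\|_\vartheta^2\big)+\int_0^T\big(\|f\|_{H^5_\sigma}^2+\eta^2\|f\|_{\sigma,\vartheta}^2\big)dt,\\
[S]_*^2=\int_0^T\big(\|S\|_{H^5_*}^2+\eta^2\|S\|_{*,\vartheta}^2\big)dt .
\end{gather*}
Replace $\Gamma(f,f)-\zeta K\cdot D^-f$ in \eqref{eq:f} by a given $S$, and keep the two evolution equations of Maxwell. By Lemmas \ref{lem:coer} and \ref{lem:wcoer}(a), Lions' theorem solves this linear system for each Fourier mode. The energy identity gives $[U]\le C(\delta_1+[S]_*)$, with $C$ independent of $c$ and $\eta$.

Lemma \ref{lem:bil} gives $[\Gamma(f_1,f_2)]_*\le C[U_1][U_2]$. Moving $\nabla_p$ onto the test function gives $[K_1\cdot D^-f_2]_*\le C_c\sqrt T(1+[U_1])[U_2]$. So for small $\delta_1$ and small $T=T_c$, the iteration is a contraction on a ball of radius $O(\delta_1)$. Any other solution lies in such a ball for a short time, which gives uniqueness. Testing with $1$, $p$ and $\se$ propagates the constraints and \eqref{eq:cons}.

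For positivity, write the collision term as $\nabla_p\cdot(a\nabla_pF_\pm-bF_\pm)$, where
\[
a=\int\Phi\,(F_++F_-)'dq,\qquad b=\int\Phi\,(\nabla F_++\nabla F_-)'dq .
\]
By \eqref{eq:ker}, $a[\xi]=2\sigma[\xi]+O(\delta_1)\sa[\xi]\ge C_c^{-1}|\xi|^2$ and $|b|\lesssim1+\|f\|_{H^2_\sigma}$. Test with $N=\min(F_\pm,0)$. This gives $\ddt\|N\|^2\le C_c\|b\|_{L^\infty}^2\|N\|^2$, so $N=0$.
\end{proof}

\subsection{A priori estimates}
Consider a solution on $[0,T]$ with admissible data, and assume that
\begin{equation}\label{eq:boot}
\sup_{t\le T}\big(\|f\|_{\vartheta_t}^2+\|E_L\|_{H^5}^2+c^2\|Z\|_{H^5}^2\big)+\int_0^T\|f\|_{\sigma,\vartheta_t}^2dt\le\delta^2 .
\end{equation}
Here $\delta$ and $1/c_0$ are small, depending only on $\ell,\vartheta,b_0$.

\subsubsection{Macroscopic and electromagnetic dissipation}
The first lemma is linear. We allow errors in it because we shall use it again in Section \ref{sec:limit}.

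\begin{lemma}\label{lem:macro}
Suppose that
\[
\mathcal Tf+Lf=\zeta E\cdot v\sqrt\mu+S,\qquad\partial_tE_L=-j_L+R_1,\qquad\nabla\cdot E_L=\rho+R_2,
\]
and that either \eqref{eq:Z} holds, or $c=\infty$ and $Z=0$. For $0\le m\le5$ there is a functional $\mathcal I_m$ with $|\mathcal I_m|\lesssim\|\nu f\|_{H^m}^2+\|E_L\|_{H^m}^2+\|Z\|_{H^m}^2$ and
\begin{multline*}
\ddt\mathcal I_m+\lambda\big(\|Pf\|_{H^m}^2+\|E_L\|_{H^m}^2+c^{-2}\|Z\|_{H^{m-1}}^2\big)\\
\le C\Big(\|\nu P^\perp f\|_{H^m_\sigma}^2+\|\nu S\|_{H^m_*}^2+\|(R_1,R_2)\|_{H^m}^2+\Big|\int Pf\,dx\Big|_2^2\Big).
\end{multline*}
\end{lemma}

\begin{proof}
Fix a Fourier mode $k$, and put $\fr=|\nu P^\perp\hat f|_\sigma+|\nu\hat S|_*+|\hat R_1|+|\hat R_2|$. By \eqref{eq:lin}, every moment of $P^\perp\hat f$, $L\hat f$ or $\hat S$ used below is $O(\fr)$. In particular $\hat j=O(\fr)$.

\emph{Step 1. The fields.} Let $\kappa=\int v_1^2\mu\approx1$. Testing with $\zeta v\sqrt\mu$ gives
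\[
\partial_t\hat j+i\kappa k\hat\rho=2\kappa\hat E+O(\langle k\rangle\fr).
\]
Since $\hat\rho=ik\cdot\hat E_L+O(\fr)$ and $|k\cdot\hat E_L|=|k||\hat E_L|$,
\[
-\ddt\RE\big(\hat j\cdot\overline{\hat E_L}\big)\le-\kappa\langle k\rangle^2|\hat E_L|^2+C\fr\langle k\rangle|\hat E_L|+C\fr^2\le-\lambda\big(|\hat E_L|^2+|\hat\rho|^2\big)+C\fr^2 .
\]
Now let $k\ne0$, $c<\infty$ and $\Omega=c|k|$. Then $\partial_t\hat E_T=\Omega\hat B^\sharp-\hat j_T$ and $\partial_t\hat B^\sharp=-\Omega\hat E_T$. With $N^2=\Omega^{-2}(|\hat E_T|^2+|\hat B^\sharp|^2)$, we get
\[
-\ddt\RE\Big(\Omega^{-2}\hat j_T\cdot\overline{\hat E_T}+\kappa\Omega^{-3}\hat E_T\cdot\overline{\hat B^\sharp}\Big)\le-\kappa N^2+C\fr N+C\fr^2 .
\]

\emph{Step 2. The fluid moments.} Let $k\ne0$, $\omega=k/|k|$ and $V=v\cdot\omega$. The field cancels from the equation for $s=f_++f_-$. Let $\Pi$ be the orthogonal projection onto $\operatorname{span}\{1,p_i,\se\}\sqrt\mu$. Since $\gamma=1+\se/c^2$, we can write
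\[
\Pi\hat s=\varphi=(a\gamma+b\cdot p+d\,\se)\sqrt\mu,\qquad\psi=(\mathrm{Id}-\Pi)V\varphi .
\]
As $V\gamma=\omega\cdot p$, the function $\psi$ does not depend on $a$. If $\psi=0$, then by parity $V\,b\cdot p$ is radial and $d\,V\se$ is linear in $p$, so $b=0$ and $d=0$. By compactness in $(1/c,\omega)$, we conclude that $|\psi|_2\approx|b|+|d|$.

The equation gives $\partial_t(a,b,d)=O(|k|(|\varphi|_2+\fr))$. Moreover, $\psi$ is orthogonal to the range of $\Pi$, and $(\hat s,\omega\cdot p\sqrt\mu)=O(|b|)$. Hence
\begin{align*}
|k|^{-1}\ddt\RE(\hat s,i\psi)&\le-|\psi|_2^2+C\fr(|\varphi|_2+\fr),\\
|k|^{-1}\ddt\RE(\hat s,ia\,\omega\cdot p\sqrt\mu)&\le-\lambda|a|^2+C(|b|+|d|+\fr)(|\varphi|_2+\fr).
\end{align*}
The first line plus a small multiple of the second is at most $-\lambda|\varphi|_2^2+C\fr^2$.

Finally, $|P\hat f|_2^2\approx|\varphi|_2^2+|\hat\rho|^2$. Add the functionals above, multiply by $\langle k\rangle^{2m}$, and sum over $k$.
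\end{proof}

\begin{proposition}\label{prop:unw}
For $2\le m\le5$ there is $\mathcal L_m\approx\cE_m$ such that
\begin{equation}\label{eq:Lm}
\ddt\mathcal L_m+\lambda\cD_m\le0\qquad\text{on }[0,T].
\end{equation}
\end{proposition}

\begin{proof}
Put $N=\Gamma(f,f)-\zeta(E+\frac vc\times(B-\bar B))\cdot D^-f$. Lemma \ref{lem:bil} gives $\|N\|_{H^m_*}^2\lesssim\cE_m\|f\|_{\sigma,\vartheta_t}^2$. In the energy identity the term containing $\bar B$ vanishes, and the coupling term $\int E\cdot j$ cancels. So by \eqref{eq:coer},
\[
\ddt\cE_m+\lambda\|P^\perp f\|_{H^m_\sigma}^2\le2\|N\|_{H^m_*}\cD_m^{1/2}.
\]
Apply Lemma \ref{lem:macro} with $S=N-\zeta(\frac vc\times\bar B)\cdot\nabla_pf$, for which $\|\nu S\|_{H^m_*}\lesssim\|N\|_{H^m_*}+c^{-1}\cD_m^{1/2}$. By \eqref{eq:cons} and \eqref{eq:boot},
\[
\Big|\int Pf\,dx\Big|_2\lesssim c^{-1}\|E_L\|+\|E_L\|^2+\|Z\|^2\lesssim(c^{-1}+\delta)\cD_m^{1/2}.
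\]
Thus, for a small fixed $\eta$, we have $\cE_m+\eta\mathcal I_m\approx\cE_m$ and
\[
\ddt(\cE_m+\eta\mathcal I_m)+\lambda\cD_m\le C\|f\|_{\sigma,\vartheta_t}^2(\cE_m+\eta\mathcal I_m).
\]
Multiply by $\exp(-C\int_0^t\|f\|_{\sigma,\vartheta_s}^2ds)$, which is $\approx1$ by \eqref{eq:boot}.
\end{proof}

In particular $\cE_5+\int_0^T\cD_5\lesssim\eps^2$.

\subsubsection{Time decay}
Put
\[
\Lambda=\eps+\sup_{t\le T}\|f\|_{\vartheta_t}\le2\delta,\qquad r(t)=\|E_L\|_{H^2}+\|j\|_{H^2}+c^{-1}\|Z\|_{H^2}.
\]

\begin{proposition}\label{prop:decay}
On $[0,T]$, the bounds \eqref{eq:decay} hold with $\Lambda$ in place of $\eps$, and
\begin{equation}\label{eq:r}
c\|Z\|_{H^5}\lesssim\Lambda,\qquad\int_0^T\|Z\|_{H^4}^2dt\lesssim\Lambda^2,\qquad\int_0^tr\,ds\lesssim\Lambda\min(t,1).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1. Times up to order $c$.} Let $z(t)=\sup_{s\le t}\|Z(s)\|_{H^5}$. Splitting at $\jp=R\ge1$ gives
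\[
\cE_5\lesssim R\,\cD_5+z^2+e^{-\vartheta R}\Lambda^2 .
\]
Insert this in \eqref{eq:Lm} on $[0,t]$, with the constant $R=\sqrt{1+t}$. We get
\begin{equation}\label{eq:early}
\cE_5(t)\lesssim\Lambda^2e^{-\lambda\sqrt t}+z(t)^2 .
\end{equation}
By \eqref{eq:Lm} again, the integral of $\cE_5^{1/2}+\cD_5^{1/2}$ over $[n,n+1]\cap[0,T]$ is $\lesssim\cE_5(n)^{1/2}$. Therefore
\begin{equation}\label{eq:L1}
\int_0^t\big(\cE_5^{1/2}+\cD_5^{1/2}\big)ds\lesssim\Lambda+(1+t)z(t).
\end{equation}

Testing \eqref{eq:f} with $\zeta v\sqrt\mu$ and using Lemma \ref{lem:bil} with $W=\nu$, we find $\|\partial_tj\|_{H^4}\lesssim\cE_5^{1/2}+\cD_5^{1/2}$. Now integrate by parts in Duhamel's formula for \eqref{eq:Z}:
\begin{equation}\label{eq:duh}
ic|\nabla|Z(t)=e^{-ict|\nabla|}\big(ic|\nabla|Z(0)+j_T(0)\big)-j_T(t)+\int_0^te^{-ic(t-s)|\nabla|}\partial_sj_T\,ds .
\end{equation}
Taking $H^4$ norms and using \eqref{eq:L1} gives
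\[
cz(t)\le C\Lambda+C(1+t)z(t).
\]
Let $T_*=\eta c$, with $\eta$ small and fixed. For $t\le T_*$ the last term is absorbed, so $z(t)\lesssim\Lambda/c$. With \eqref{eq:early}, \eqref{eq:L1} and $r\lesssim\cE_5^{1/2}\lesssim\eps$, this proves all the claims up to time $\min(T,T_*)$.

\emph{Step 2. Later times.} If $T>T_*$, then $\cE_5(T_*)\lesssim\Lambda^2/c^2$ by \eqref{eq:early}. Since $\jv\lesssim c$, we have $\cE_{m-1}\lesssim c^2\cD_m$. Put $h=1+t/c^2$. For $n=1,2,3$, \eqref{eq:Lm} gives
\[
\ddt(h^n\mathcal L_{5-n})+\lambda h^n\cD_{5-n}\le nc^{-2}h^{n-1}\mathcal L_{5-n}\le Ch^{n-1}\cD_{6-n}.
\]
By induction, starting from \eqref{eq:Lm} with $m=5$,
\[
h^n\cE_{5-n}(t)+\int_{T_*}^th^n\cD_{5-n}\,ds\lesssim\Lambda^2/c^2\qquad(0\le n\le3).
\]
The cases $n=0$ and $n=3$ give \eqref{eq:decay} and the first two bounds in \eqref{eq:r}. For the last one, $r\lesssim\cD_3^{1/2}$, so
\[
\int_{T_*}^Tr\,dt\lesssim\Big(\int_{T_*}^Th^2\cD_3\,dt\Big)^{1/2}\Big(\int_0^\infty h^{-2}dt\Big)^{1/2}\lesssim\frac\Lambda c\cdot c=\Lambda .\qedhere
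\]
\end{proof}

\subsubsection{Weighted energy estimates}
In the integrable quantity $r$, the wave carries a factor $1/c$. We gain this factor from the oscillation of the wave. For a divergence-free field $V$ of mean zero, define
\[
\widehat{\mathcal MV}(k,p)=\frac{v\cdot\hat V(k)}{1+i(v\cdot k-c|k|)}\qquad(k\ne0).
\]

\begin{lemma}\label{lem:M}
We have
\[
|\widehat{\mathcal MV}|+|\nabla_p\widehat{\mathcal MV}|\lesssim\min\Big(c,\frac{\jp}{c|k|}\Big)|\hat V| .
\]
\end{lemma}

\begin{proof}
Let $\omega=k/|k|$ and $d=c-v\cdot\omega>0$, so that the denominator is $1-i|k|d$. Let $\perp$ denote the component orthogonal to $\omega$. Then $|v\cdot\hat V|\le|v_\perp||\hat V|$ and
\[
2cd\ge c^2-(v\cdot\omega)^2=c^2\gamma^{-2}+|v_\perp|^2 .
\]
Hence
\[
\frac{|v_\perp|}d\le\frac{2(c+|p|)|p_\perp|}{c^2+|p_\perp|^2}\le\frac{3|p|}c .
\]
Together with $|v|\le c$, this bounds $\widehat{\mathcal MV}$.

Next, $|\nabla_pv|\le1/\gamma$ and $|\nabla_pd|=\gamma^{-1}|\omega-(v\cdot\omega)v/c^2|\le\gamma^{-1}\sqrt{2d/c}$. So $|v_\perp||\nabla_pd|\le2d/\gamma$. Using $d\ge c/(2\gamma^2)$, we obtain
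\[
|\nabla_p\widehat{\mathcal MV}|\le\frac{3|\hat V|}{\gamma\,\big|1-i|k|d\big|}\le\min\Big(3,\frac{6\gamma}{c|k|}\Big)|\hat V| .\qedhere
\]
\end{proof}

Define the \emph{corrector} $\chi=\RE\mathcal MZ$, and put $\chi_1=\RE\mathcal M(Z+j_T)$. By \eqref{eq:Z},
\begin{equation}\label{eq:Tchi}
\mathcal T\chi=E_T\cdot v-\chi_1 .
\end{equation}
Lemma \ref{lem:M}, \eqref{eq:boot} and $\sum_k|\hat V(k)|\lesssim\|V\|_{H^2}$ give the pointwise bounds
\begin{equation}\label{eq:chi}
|\chi|+|\nabla_p\chi|\lesssim\min(\delta,r\jp),\qquad|\chi_1|\lesssim r\jp .
\end{equation}

We use $\chi$ twice. First, it removes $E_T$ from the linear source. By \eqref{eq:Tchi}, the function $g=f-\zeta\chi\sqrt\mu$ solves
\begin{equation}\label{eq:g}
\mathcal Tg+\zeta K\cdot D^-g+Lg=\zeta E_L\cdot v\sqrt\mu+\Gamma(f,f)+\mathcal R,
\end{equation}
where $\mathcal R=\zeta\chi_1\sqrt\mu-K\cdot D^-(\chi\sqrt\mu)-L(\zeta\chi\sqrt\mu)$. The operator $\mathcal M$ gains one derivative and a factor $1/c$. So by Plancherel's theorem and Lemma \ref{lem:bil},
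\begin{equation}\label{eq:R}
\|e^{3\jp}(f-g)\|_{H^5\cap H^5_\sigma}+\|e^{2\jp}\mathcal R\|_{H^5_*}\lesssim c^{-1}\big(\|Z\|_{H^4}+\|j\|_{H^4}\big)\lesssim\min(\eps,\cD_5^{1/2}).
\end{equation}
Second, placed in the weight, $\chi$ cancels the nonlinear term $\frac12\zeta E_T\cdot v\,g$.

\begin{proposition}\label{prop:wei}
We have
\[
\sup_{t\le T}\|f\|_{\vartheta_t}^2+\int_0^T\big(\|f\|_{\sigma,\vartheta_t}^2+Y\|\jp^{1/2}f\|_{\vartheta_t}^2\big)dt\lesssim\eps^2 .
\]
\end{proposition}

\begin{proof}
For a large constant $C_0$, chosen below, put
\[
\theta(t)=\frac\vartheta4\Big(3+\frac1{\ln(e+t)}\Big)-C_0\int_0^tr\,ds .
\]
Then $\theta(0)=\vartheta$. By \eqref{eq:r}, $\theta(t)\ge\vartheta_t$ if $\delta$ is small. For $|\alpha|\le5$ let
\[
w=w_{\theta(t),|\alpha|},\qquad W=we^{-\zeta\chi/2},\qquad G=W\partial^\alpha g .
\]
By \eqref{eq:chi}, the factor $e^{-\zeta\chi/2}$ changes our norms only by constants.

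Apply $\partial^\alpha$ to \eqref{eq:g} and test with $W^2\partial^\alpha g$. This is legitimate for $t>0$, since then $\theta(t)<\vartheta$. As $\dv_pK=0$, we get
\[
\frac12\ddt\|G\|^2+\int(L\partial^\alpha g,W^2\partial^\alpha g)\,dx=\sum_\pm\iint\Theta\,G_\pm^2+\int(WS_\alpha,G)\,dx .
\]
Here $S_\alpha$ is $\partial^\alpha$ of the right side of \eqref{eq:g}, minus $\zeta[\partial^\alpha,K]\cdot D^-g$. By \eqref{eq:Tchi}, and because $w$ is radial,
\begin{align*}
\Theta&=(\mathcal T+\zeta K\cdot\nabla_p)\log W+\tfrac12\zeta E\cdot v\\
&=\dot\theta\jp+\tfrac12\zeta(E_L\cdot v+\chi_1)-\tfrac12K\cdot\nabla_p\chi+\zeta E\cdot\nabla_p\log w .
\end{align*}
The term $E_T\cdot v$ has cancelled. Since $|K|\lesssim1$, the second and third terms are $O(r\jp)$ by \eqref{eq:chi}. The last term is $O(r+\|Z\|_{H^2})$, and
\[
\|Z\|_{H^2}=\big(c\|Z\|_{H^2}\cdot c^{-1}\|Z\|_{H^2}\big)^{1/2}\le\sqrt{\delta r}\le\delta\jv^{-1}+r\jp .
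\]
So for $C_0$ large, $\Theta\le-\lambda Y\jp+C\delta\jv^{-1}$.

By \eqref{eq:bilw}, \eqref{eq:comm} and \eqref{eq:R},
\[
\|WS_\alpha\|_*\lesssim\delta\|g\|_{\sigma,\theta}+\cD_5^{1/2}(1+\|g\|_\theta).
\]
Now use Lemma \ref{lem:wcoer}(a), together with $\|g\|_{H^5_\sigma}^2\lesssim\cD_5$, and sum over $\alpha$. With $\mathcal G=\sum_\alpha\|G\|^2\approx\|g\|_\theta^2$, we obtain
\[
\ddt\mathcal G+\lambda\big(\|g\|_{\sigma,\theta}^2+Y\|\jp^{1/2}g\|_\theta^2\big)\le C\cD_5(1+\mathcal G).
\]
Since $\mathcal G(0)+\int_0^T\cD_5\lesssim\eps^2$, Gr\"onwall's inequality proves the claim for $g$. By \eqref{eq:R} it also holds for $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Proposition \ref{prop:wei} gives $\Lambda\lesssim\eps$. With Propositions \ref{prop:unw} and \ref{prop:decay}, this proves \eqref{eq:main} and \eqref{eq:decay} on $[0,T]$. For small $\eps_0$, it follows that \eqref{eq:boot} holds with $\delta^2/2$ in place of $\delta^2$, and that $\cE_5\le\delta_1^2$. The left side of \eqref{eq:boot} is continuous in $T$, and $T_c$ does not depend on the weighted norm. So Proposition \ref{prop:loc} continues the solution for all time.
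\end{proof}

\section{Classical limit of the RVML system}\label{sec:limit}

In this section, operators and norms without a superscript are those of $c=\infty$. We show that the corrected RVML solution almost solves the VPL system, and that the VPL system is stable.

For $(g,E)\in\mathcal U_A$, let $R_0,R_1,R_2,R_3$ be the errors with which it satisfies, respectively, \eqref{eq:f}, the two equations in \eqref{eq:EL}, and \eqref{eq:cons}, all with $c=\infty$ and $Z=0$. Define its \emph{defect} $\Delta$ by
\[
\Delta^2=\int_0^\infty\big(\|R_0\|_*^2+\|R_1\|^2+\|R_2\|^2+|R_3|^2\big)dt .
\]

\begin{lemma}\label{lem:cons}
For a solution from Theorem \ref{thm:1}, let $g^c=f^c-\zeta\chi\sqrt{\mu^c}$. Then $(g^c,E_L^c)\in\mathcal U_1$, $\int_0^\infty\|E_L^c\|_{L^\infty}dt\lesssim\eps$, and the defect of this pair is $O(\eps/c)$.
\end{lemma}

\begin{proof}
The $\sigma$-norm for $c=\infty$ is bounded by the one for $c$, and conversely up to a power of $\jp$. The first two claims therefore follow from \eqref{eq:main}, \eqref{eq:r} and \eqref{eq:R}. Put
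\[
\mathfrak d=\|e^{\vartheta\jp/4}f^c\|_{H^4_\sigma}+\|E_L^c\|_{H^4}+\|Z\|_{H^4}.
\]
By \eqref{eq:main}, $\int_0^\infty\mathfrak d^2dt\lesssim\eps^2$. So it suffices to show that each error is $O(\mathfrak d/c)$.

To pass from \eqref{eq:g} to the limit equation, we make four changes.
\begin{itemize}
\item We drop $\mathcal R$, using \eqref{eq:R}.
\item We replace $K$ by $E^c_L$, using $|K-E_L^c|\lesssim\jp/c$.
\item We replace $v$, $\mu^c$, $L^c$ and $\Gamma^c$ by their limits, using \eqref{eq:mu} and Lemma \ref{lem:diff}.
\item We replace $\Gamma(f^c,f^c)$ by $\Gamma(g^c,g^c)$, using \eqref{eq:bil} and \eqref{eq:R}.
\end{itemize}
Each change costs $O(\mathfrak d/c)$ in $\|\cdot\|_*$, because the exponential weight absorbs all powers of $\jp$.

By \eqref{eq:mu} and \eqref{eq:R}, the moments in \eqref{eq:EL} and \eqref{eq:cons} also change by $O(\mathfrak d/c)$. Finally, the terms $c^{-1}\int E^c\times B^c$ and $\|Z\|^2$ in \eqref{eq:cons} are $O(\mathfrak d/c)$.
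\end{proof}

\begin{lemma}\label{lem:stab}
Let $\delta_0$ be small. Let $(g_1,E_1),(g_2,E_2)\in\mathcal U_A$ have defects $\Delta_1,\Delta_2$, and assume that $\int_0^\infty\|E_1\|_{L^\infty}dt\le\delta_0$. Then $h=g_1-g_2$ and $\tilde E=E_1-E_2$ satisfy
\[
\sup_t\big(\|\nu h\|^2+\|\tilde E\|^2\big)+\int_0^\infty\|\nu h\|_\sigma^2dt\le C_A\big(\|h(0)\|^2+\|\tilde E(0)\|^2+\Delta_1^2+\Delta_2^2\big).
\]
\end{lemma}

\begin{proof}
Let $R_i$ now denote the differences of the errors, and let $\mathfrak e=\|R_0\|_*+\|R_1\|+\|R_2\|+|R_3|$. Then
\begin{gather*}
\mathcal Th+\zeta E_1\cdot D^-h+Lh=\zeta\tilde E\cdot p\sqrt\mu+S,\\
S=\Gamma(g_1,h)+\Gamma(h,g_2)-\zeta\tilde E\cdot D^-g_2+R_0 .
\end{gather*}
Put
\[
\beta(t)=2\int_0^t\|E_1\|_{L^\infty}ds\le2\delta_0,\qquad W=e^{-\beta\jp},\qquad G=Wh .
\]
Write $\mathcal H=\|G\|^2+\|\tilde E\|^2$, $\mathcal K=\|G\|_\sigma^2+\|\tilde E\|^2$ and $\mathfrak d=\sum_i\|\jp^2g_i\|_{H^2_\sigma}$. By Lemma \ref{lem:bil}, with $g_1$ and $g_2$ in $L^\infty_x$,
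\[
\|WS\|_*\lesssim\delta_0\mathcal K^{1/2}+\mathfrak d\,\mathcal H^{1/2}+\mathfrak e .
\]

Test the equation with $W^2h$. This is legitimate, because the definition of $\mathcal U_A$ gives $\partial_tG\in L^2_{\rm loc}$ with values in the dual of $\|\cdot\|_\sigma$. The weight and the force produce the coefficient
\[
-\dot\beta\jp+\zeta E_1\cdot(p/2-\beta\nabla\jp)\le0 .
\]
The coupling term cancels against the energy of $\tilde E$ up to $O(\delta_0\mathcal K)$, by \eqref{eq:close}. So Lemma \ref{lem:wcoer}(b) gives
\[
\ddt\mathcal H+\lambda\|P^\perp G\|_\sigma^2\le C\delta_0\mathcal K+C(\mathfrak d\,\mathcal H^{1/2}+\mathfrak e)\mathcal K^{1/2}.
\]

Next apply Lemma \ref{lem:macro} to $(h,\tilde E)$, with $m=0$ and source $S-\zeta E_1\cdot D^-h$. We have $\|\nu E_1\cdot D^-h\|_*\lesssim\delta_0\|G\|_\sigma$. The conservation laws give $|\int Ph\,dx|_2\lesssim\delta_0\|\tilde E\|+|R_3|$. By \eqref{eq:close}, we may replace $Ph$ and $\nu P^\perp h$ by $PG$ and $\nu P^\perp G$, with errors $O(\delta_0\|G\|_\sigma)$. Hence $|\mathcal I_0|\lesssim\mathcal H$ and
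\[
\ddt\mathcal I_0+\lambda\mathcal K\le C\big(\|P^\perp G\|_\sigma^2+\delta_0^2\mathcal K+\mathfrak d^2\mathcal H+\mathfrak e^2\big).
\]
Fix $\eta$ small and then $\delta_0$ small. Then $\mathcal H+\eta\mathcal I_0\approx\mathcal H$ and
\[
\ddt(\mathcal H+\eta\mathcal I_0)+\lambda\mathcal K\le C\mathfrak d^2\mathcal H+C\mathfrak e^2 .
\]
Since $\int_0^\infty\mathfrak d^2dt\le4A$, $\beta(0)=0$ and $\nu\le W$, Gr\"onwall's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
(a) Apply Lemma \ref{lem:stab} to $(g^c,E_L^c)$ and $(f^\infty,E^\infty)$. Their defects are $O(1/c)$ and $0$. By \eqref{eq:R} and \eqref{eq:main}, $\|f^c-g^c\|+\|Z\|\lesssim1/c$. Hence the right side of \eqref{eq:limit} bounds
\[
\|\nu(f^c-f^\infty)\|+\|E^c-E^\infty\|+\|B^c-\bar B\| .
\]
It remains to use \eqref{eq:mu} and the identity
\[
F^c-F^\infty=\mu^c-\mu^\infty+\sqrt{\mu^c}(f^c-f^\infty)+(\sqrt{\mu^c}-\sqrt{\mu^\infty})f^\infty .
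\]

(b) By Lemmas \ref{lem:cons} and \ref{lem:stab}, the family $(g^c,E^c_L)$ is Cauchy as $c\to\infty$, in the norm on the left side of Lemma \ref{lem:stab}. Lemma \ref{lem:bil} with $W=\nu$ lets us pass to the limit in the nonlinear terms, so the limit has defect zero. It inherits positivity, the bounds \eqref{eq:main}--\eqref{eq:decay}, and the integral bound on $\|E\|_{L^\infty}$, by lower semicontinuity. In particular it lies in $\mathcal U_1$. Uniqueness follows from Lemma \ref{lem:stab}.
\end{proof}

\section{Appendix}

The following examples justify Remark \ref{rem:corr}. In all of them $E_0=B_0=0$. The data have the form required in \cite{CHLX}, with only the leading coefficient nonzero.

\begin{proposition}\label{prop:ex}
There are admissible data with each of the following properties.
\begin{enumerate}
\item[(i)] The function $f_0$ does not depend on $c$, and $\|Z(\eta c)\|\gtrsim1/c$ for some $\eta>0$ and all large $c$.
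\item[(ii)] The function $f_0$ does not depend on $c$, and $E^c$ does not converge to the field $-\nabla\phi$ of the mean-free VPL system with the same data.
\item[(iii)] We have $\|F_0^c-\mu^\infty\|\lesssim1/c$, but $c\sup_t\|F^c(t)-\mu^\infty\|\to\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\psi\in C_c^\infty(\R^3)$ be small, radial, nonnegative and not zero. In (i) and (ii), constants may depend on $\psi$.

(i) Take $f_0=\zeta p_1\psi(p)\sin x_2$ and $k=(0,1,0)$. Then $\hat j_T^c(0,k)$ tends to a nonzero limit. We evaluate \eqref{eq:duh} at the mode $k$ and the time $t=\eta c$. The term $\hat j_T(t)$ is $O(1/c)$ by \eqref{eq:decay}.

As in the proof of \eqref{eq:L1}, the integral over $[t_1,\eta c]$ is $O(\eta+\sum_{n\ge t_1}e^{-\lambda\sqrt n})$ for an integer $t_1$. This is small compared with $|\hat j_T(0)|$ if $\eta$ is small and $t_1$ is large. On $[0,t_1]$, the kinetic equation and the convergence in the proof of Theorem \ref{thm:2}(b) show that $\partial_s\hat j^c$ converges in $L^1$. So this part of the integral tends to zero, by the Riemann--Lebesgue lemma. Hence $c|\hat Z(\eta c,k)|\ge\frac12|\hat j_T^c(0,k)|$ for large $c$.

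(ii) Take $f_0=\zeta p_1\psi(p)$. The mean-free VPL solution does not depend on $x$, so $\nabla\phi\equiv0$. By Theorem \ref{thm:2}, however, $E^c\to E^\infty$, and $\partial_tE^\infty(0)=-j(0)\ne0$.

(iii) Choose a radial $h\in C_c^\infty$ with $\int h=\int|p|^2h=0$ and $\int h/|p|\ne0$. Put $h_R=R^{-3/2}h(\cdot/R)$, whose $L^2$ norm does not depend on $R$. Take
\[
F^c_{0,\pm}=\mu^c+c^{-1}(h_R+\epsilon_c\varphi).
\]
Here $\varphi\in C_c^\infty$ is radial with $\int\varphi=0\ne\int|p|^2\varphi$, and $\epsilon_c=O_R(c^{-2})$ is chosen so that \eqref{eq:cons} holds. For fixed $R$ and large $c$, these data are admissible with $\eps=O_R(1/c)$, and $\|F_0^c-\mu^\infty\|\le C/c$ with $C$ independent of $R$. By uniqueness, the solution does not depend on $x$, has $F_+=F_-$, and carries no field.

Let $C_1=\liminf_{c\to\infty}c\sup_t\|F^c-\mu^\infty\|$. By \eqref{eq:main} and Lemma \ref{lem:diff}, a subsequence of $c(F^c_+-\mu^c)$ converges weakly to a rapidly decaying solution of the classical linearized equation
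\[
\partial_tH=2\mathcal C(\mu,H)+2\mathcal C(H,\mu),\qquad H(0)=h_R,\qquad\sup_t|H|_2\lesssim C_1 .
\]
For $n=1,2$ let $\psi_n=\jp^{-n}$ and $m_n=\int\psi_nH$. Then $\dot m_n=2\int H\Psi_n$, where
\[
\Psi_n(q)=\big(\dv(\sigma\nabla\psi_n)-\sigma q\cdot\nabla\psi_n\big)(q)+\int\mu\,\nabla\psi_n\cdot(\Phi p-\dv_q\Phi)\,dp .
\]
The first term is in $L^2$, because $\sigma$, $\nabla\sigma$ and $\sigma q$ are bounded. The second term is bounded, and for large $q$ it equals
\[
a_n|q|^{-1}+O(|q|^{-2}),\qquad a_n=\tfrac23\int\mu\,p\cdot\nabla\psi_n\,dp<0 .
\]
Thus $\dot m_n=2a_nm_1+O(C_1)$. Also $m_2=O(C_1)$, since $\psi_2\in L^2$.

The derivative of $a_2m_1-a_1m_2$ is $O(C_1)$, so $m_1(t)=m_1(0)+O(C_1)$ on $[0,1]$. Integrating the equation for $m_2$ over $[0,1]$ then gives $|m_1(0)|\lesssim C_1$. But $|m_1(0)|\approx R^{1/2}$ for large $R$, so $C_1\gtrsim R^{1/2}$. It remains to let $R=R(c)\to\infty$ slowly enough.
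\end{proof}

\begin{thebibliography}{99}

\bibitem{BB} S. T. Beliaev and G. I. Budker, The relativistic kinetic equation, \emph{Soviet Physics Dokl.} 1 (1956).

\bibitem{BGP} F. Bouchut, F. Golse and C. Pallard, Classical solutions and the Glassey--Strauss theorem for the 3D Vlasov--Maxwell system, \emph{Arch. Ration. Mech. Anal.} 170 (2003).

\bibitem{CHLX} C. Cao, L.-B. He, Y. Lei and Q. Xiao, Classical limit of the relativistic Vlasov--Maxwell--Landau system, arXiv preprint, November 2025.

\bibitem{COWX} C. Cao, J. Ouyang, Y. Wang and C. Xiao, The global well-posedness and Newtonian limit for the relativistic Boltzmann equation in a periodic box, arXiv:2401.17634.

\bibitem{DV} L. Desvillettes and C. Villani, On the spatially homogeneous Landau equation for hard potentials, II, \emph{Comm. Partial Differential Equations} 25 (2000).

\bibitem{Du} R. Duan, Global smooth dynamics of a fully ionized plasma with long-range collisions, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 31 (2014).

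\bibitem{DS} R. Duan and R. M. Strain, Optimal large-time behavior of the Vlasov--Maxwell--Boltzmann system in the whole space, \emph{Comm. Pure Appl. Math.} 64 (2011).

\bibitem{DYZ} R. Duan, T. Yang and H. Zhao, Global solutions to the Vlasov--Poisson--Landau system, arXiv:1112.3261.

\bibitem{GS} R. T. Glassey and W. A. Strauss, Singularity formation in a collisionless plasma could occur only at high velocities, \emph{Arch. Ration. Mech. Anal.} 92 (1986).

\bibitem{G02} Y. Guo, The Landau equation in a periodic box, \emph{Comm. Math. Phys.} 231 (2002).

\bibitem{G12} Y. Guo, The Vlasov--Poisson--Landau system in a periodic box, \emph{J. Amer. Math. Soc.} 25 (2012).

\bibitem{HNR} D. Han-Kwan, T. T. Nguyen and F. Rousset, Long time estimates for the Vlasov--Maxwell system in the non-relativistic limit, \emph{Comm. Math. Phys.} 363 (2018).

\bibitem{JLZ} N. Jiang, Y. Lei and H. Zhao, On the Vlasov--Poisson--Boltzmann limit of the Vlasov--Maxwell--Boltzmann system, arXiv:2111.02132.

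\bibitem{Le} M. Lemou, Linearized quantum and relativistic Fokker--Planck--Landau equations, \emph{Math. Methods Appl. Sci.} 23 (2000).

\bibitem{LM} J.-L. Lions and E. Magenes, \emph{Non-Homogeneous Boundary Value Problems and Applications, I}, Springer, 1972.

\bibitem{Mo} C. Mouhot, Explicit coercivity estimates for the linearized Boltzmann and Landau operators, \emph{Comm. Partial Differential Equations} 31 (2006).

\bibitem{Sc} J. Schaeffer, The classical limit of the relativistic Vlasov--Maxwell system, \emph{Comm. Math. Phys.} 104 (1986).

\bibitem{Sm} M. Smith, The uniform-in-time electrostatic limit of the linearised Vlasov--Maxwell system: the Poisson equilibrium, arXiv:2609.23908.

\bibitem{SG04} R. M. Strain and Y. Guo, Stability of the relativistic Maxwellian in a collisional plasma, \emph{Comm. Math. Phys.} 251 (2004).

\bibitem{SG06} R. M. Strain and Y. Guo, Almost exponential decay near Maxwellian, \emph{Comm. Partial Differential Equations} 31 (2006).

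\bibitem{SG08} R. M. Strain and Y. Guo, Exponential decay for soft potentials near Maxwellian, \emph{Arch. Ration. Mech. Anal.} 187 (2008).

\bibitem{ST} R. M. Strain and M. Taskovi\'c, Entropy dissipation estimates for the relativistic Landau equation, and applications, arXiv:1806.08720.

\end{thebibliography}

\end{document}
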